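\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\newcommand{\EE}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}_\pi}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\TV}{\mathrm{TV}}

\title{A short proof of a path criterion for exponential ergodicity of Markov processes on $\mathbb Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
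Anderson, Cappelletti, Fan and Kim proved that an ergodic continuous-time Markov chain, reversible or not, has a positive spectral gap if it admits two families of paths: short paths from each state $x$ to a terminal state $T(x)$, and long paths between terminal states that satisfy a summability condition. We give a short, self-contained proof of their theorem in which no function is estimated along the long paths. Summability forces the image of the stationary distribution $\pi$ under $T$ to be at most $\pi/4$ outside a finite set. The Poincar\'e inequality then follows from the triangle inequality for $f=(f-f\circ T)+f\circ T$. The argument also covers geometric tails, and it shortens the applications to stochastic reaction networks.
\end{abstract}

\noindent\textbf{AMS subject classifications:} 60J27, 60J28

\section{Introduction}

Let $X$ be an ergodic continuous-time Markov chain on a countable set $\St$, such as a subset of $\Z^d$, with semigroup $P_t$ and stationary distribution $\pi$. How quickly does $X$ forget its initial state? Write $\pi(f)=\sum_x\pi(x)f(x)$, and let $\|\cdot\|$ be the norm of $L^2(\pi)$. The chain is \emph{exponentially ergodic in $L^2$} if, for some $\lambda>0$,
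\begin{equation}\label{eq:L2}
\|P_tf-\pi(f)\|\le e^{-\lambda t}\|f-\pi(f)\|\qquad\text{for all } f\in L^2(\pi),\ t\ge0.
\end{equation}
Such an estimate controls the total variation distance $\|P_t(x,\cdot)-\pi\|_{\TV}=\sup_{B\subset\St}|P_t(x,B)-\pi(B)|$, and with it the \emph{mixing time}
\[
\tau_x^\varepsilon=\inf\{t\ge0:\|P_t(x,\cdot)-\pi\|_{\TV}\le\varepsilon\}.
\]

Exponential convergence is usually proved with a Lyapunov function \cite{DMT} or a Poincar\'e inequality. A classical route to the latter joins every pair of states by a path and bounds the congestion of the edges \cite{DS,Sinclair}. On an infinite state space the congestion may be infinite for every choice of paths, even when \eqref{eq:L2} holds. Anderson, Cappelletti, Fan and Kim \cite{ACFK} exhibited such a chain and found a path criterion that handles it. They deduced that open, complex-balanced reaction networks satisfy \eqref{eq:L2}. Later work includes a path criterion for the failure of exponential ergodicity \cite{KK} and Lyapunov functions for first order endotactic networks \cite{Xu}. We know of no other proof of the criterion itself.

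The proof in \cite{ACFK} bounds the variance of $f$ by a sum over pairs of states $x,x'$. It joins each pair by a route in three parts, through terminal states $T(x)$ and $T(x')$, and estimates the short ends and the long middle part separately. The present paper gives a simpler proof of that theorem, restated below as Theorem~\ref{thm:main}. It rests on one observation:

\smallskip
\emph{The hypotheses force the operator $f\mapsto f\circ T$ to halve the $L^2$ norm, apart from a contribution from finitely many states.}
\smallskip

\noindent In the inequality $\|f\|\le\|f-f\circ T\|+\|f\circ T\|$, the last term can therefore be absorbed into the left side. This removes the decomposition over pairs, the three-part routes and the estimate along the long paths. In fact the long paths can be dropped from the hypotheses (Corollary~\ref{cor:shrink}), so in applications they no longer have to be constructed.

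Several ingredients are borrowed. The map $T$ and the short paths come from \cite{ACFK}. Our bound on $\|f-f\circ T\|$ is the usual Cauchy--Schwarz estimate along paths \cite{DS,Sinclair}, and it also appears as Step~3 of the proof in \cite{ACFK}. Combining an estimate at infinity with a local inequality is the scheme of Bakry, Barthe, Cattiaux and Guillin \cite{BBCG}, who use a Lyapunov function where we use $T$. For birth and death chains our computation reduces to an elementary discrete Hardy inequality; see \cite{Miclo} for the link between such inequalities and spectral gaps. Our contribution is the observation displayed above, and the proof that it yields.

Section~\ref{sec:main} contains the proof, two corollaries and some examples. Section~\ref{sec:crn} treats reaction networks, and Appendix~\ref{app} records standard facts about the semigroup. No result of \cite{ACFK} is used in our proofs. Statement numbers from that paper, and our comments on it, refer to its arXiv version.

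\section{Main analytical results}\label{sec:main}

Section~\ref{sec:models} fixes notation and passes from a Poincar\'e inequality to exponential convergence. The main theorem is proved in Section~\ref{sec:proof}. Sections~\ref{sec:special} and~\ref{sec:examples} are not needed for that proof.

\subsection{Model and methods}\label{sec:models}

\subsubsection{The model}

Let $q(x,z)$ be the rate at which $X$ jumps from $x$ to $z\ne x$. Reversibility is not assumed.

\begin{assumption}\label{as:reg}
The chain $X$ is irreducible and non-explosive, $\sum_{z\ne x}q(x,z)<\infty$ for every $x\in\St$, and $X$ has a stationary distribution $\pi$. \hfill$\triangle$
\end{assumption}

This is implied by \cite[Assumption 2.1]{ACFK}, which also requires $\St\subset\Z^d$ and $\sup_{x\neq z} q(x,z)<\infty$ for each $z$. Under Assumption~\ref{as:reg}, $\pi$ is positive everywhere. As $t\downarrow0$ we have $P_t(x,x)\to1$, and $P_t(x,z)/t\to q(x,z)$ for $z\ne x$ \cite{Norris}.

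Let $\A$ be the generator of $P_t$ on $L^2(\pi)$, and let $\Var(f)=\|f-\pi(f)\|^2$. The Dirichlet form is $\EE(f,f)=-\langle f,\A f\rangle$, for $f\in\Dom(\A)$. The \emph{spectral gap}, $\gap(\EE)$, is the infimum of $\EE(f,f)/\Var(f)$ over bounded non-constant $f\in\Dom(\A)$. For an arbitrary $f:\St\to\R$ we put
\[
\EE^*(f)=\frac12\sum_{x\ne z}\pi(x)q(x,z)\big(f(x)-f(z)\big)^2\in[0,\infty].
\]

\subsubsection{Method: from the Poincar\'e inequality to exponential convergence}

The following lemma is standard. We prove it in the generality that we need.

\begin{lem}\label{lem:decay}
Let Assumption~\ref{as:reg} hold, and suppose that for some $\lambda>0$
\begin{equation}\label{eq:PI}
\lambda\,\Var(f)\le\EE^*(f)\qquad\text{for all } f\in L^2(\pi).
\end{equation}
Then $\EE(f,f)\ge\lambda\Var(f)$ for all $f\in\Dom(\A)$, the estimate \eqref{eq:L2} holds, and
\begin{equation}\label{eq:TV}
\|P_t(x,\cdot)-\pi\|_{\TV}\le\frac{e^{-\lambda t}}{2\sqrt{\pi(x)}}\qquad\text{for all } x\in\St,\ t\ge0.
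\end{equation}
\end{lem}

\begin{proof}
Let $f\in\Dom(\A)$. Expanding the square and using stationarity gives
\[
\frac1t\langle f,f-P_tf\rangle=\frac12\sum_{x\ne z}\pi(x)\frac{P_t(x,z)}{t}\big(f(x)-f(z)\big)^2 .
\]
Letting $t\downarrow0$, Fatou's lemma yields $\EE(f,f)\ge\EE^*(f)\ge\lambda\Var(f)$.

If also $\pi(f)=0$, then $P_tf\in\Dom(\A)$ has mean zero, so
\[
\frac{d}{dt}\|P_tf\|^2=-2\EE(P_tf,P_tf)\le-2\lambda\|P_tf\|^2 .
\]
This gives \eqref{eq:L2} for such $f$. It extends to $\Dom(\A)$ by adding constants, and to $L^2(\pi)$ by density (see Appendix~\ref{app}). Finally, for $B\subset\St$,
\[
\sqrt{\pi(x)}\,|P_t(x,B)-\pi(B)|\le\|P_t\mathbf 1_B-\pi(B)\|\le e^{-\lambda t}\|\mathbf 1_B-\pi(B)\|\le\tfrac12e^{-\lambda t}.\qedhere
\]
\end{proof}

\subsection{Statement and proof of the main result}\label{sec:proof}

\begin{defn}
An \emph{active path} from $z_1$ to $z_n$ is a list $\gamma=(z_1,\dots,z_n)$ of $n\ge1$ distinct states with $q(z_i,z_{i+1})>0$ for all $i<n$. Its \emph{edges} are the pairs $(z_i,z_{i+1})$. We write $|\gamma|=n$ and $\pi_{\min}(\gamma)=\min_i\pi(z_i)$. \hfill$\triangle$
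\end{defn}

The idea of the proof can be seen on the chain that motivates the method in \cite[Example 2.1]{ACFK}.

\begin{example}\label{ex:motivation}
On $\Z_{\ge0}$ let $q(x,x+1)=1$ and $q(x,x-1)=x$, so that $\pi(x)=e^{-1}/x!$. Put $T(x)=\max\{x-1,0\}$, and let $f\in L^2(\pi)$ satisfy $f(0)=0$. Then
\begin{align*}
\|f-f\circ T\|^2&=\sum_{x\ge1}\pi(x)\big(f(x)-f(x-1)\big)^2\le\EE^*(f),\\
\|f\circ T\|^2&=\sum_{y\ge1}\pi(y+1)f(y)^2\le\tfrac12\|f\|^2.
\end{align*}
Hence $\|f\|\le\sqrt{\EE^*(f)}+\|f\|/\sqrt2$. This gives \eqref{eq:PI} with $\lambda=(1-1/\sqrt2)^2$. \hfill$\triangle$
\end{example}

The next hypothesis is \cite[Assumption 2.2]{ACFK}, with the lower bound on the rates distributed between the other two parts. The map $T$ is called $t$ there.

\begin{assumption}\label{as:paths}
There are a map $T:\St\to\St$ and constants $L,M,R,c\in(0,\infty)$ with the following properties.
\begin{enumerate}
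\item (Short paths.) For each $x$ there is an active path $\gamma_x$ from $x$ to $T(x)$ such that $|\gamma_x|\le L$, $\pi(x)\le R\,\pi_{\min}(\gamma_x)$, and every edge of $\gamma_x$ has rate at least $c$. Each edge belongs to $\gamma_x$ for at most $M$ states $x$.

\item (Long paths.) For each unordered pair $\{u,v\}$ of distinct points of $T(\St)$ there is an active path $\gamma\{u,v\}$ from one of them to the other, whose edges have rate at least $c$. These paths satisfy
\begin{equation}\label{eq:sum}
\Sigma:=\sum_{\{x,x'\}:\,T(x)\ne T(x')}\big|\gamma\{T(x),T(x')\}\big|\,\frac{\pi(x)\pi(x')}{\pi_{\min}\big(\gamma\{T(x),T(x')\}\big)}<\infty,
\end{equation}
where the sum runs over unordered pairs of states. \hfill$\triangle$
\end{enumerate}
\end{assumption}

\begin{thm}[{\cite[Theorem 2.5]{ACFK}}]\label{thm:main}
Under Assumptions~\ref{as:reg} and~\ref{as:paths} there is a $C>0$ such that
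\[
\EE(f,f)\ge C\,\Var(f)\qquad\text{for all } f\in\Dom(\A).
\]
In particular $\gap(\EE)\ge C$. Moreover, \eqref{eq:L2} holds with $\lambda=2C$, and for all $x\in\St$, $t\ge0$ and $\varepsilon>0$,
\begin{enumerate}[(i)]
\item $\displaystyle\|P_t(x,\cdot)-\pi\|_{\TV}\le\frac{2}{\pi(x)}e^{-2Ct}$,
\item $\displaystyle\tau_x^\varepsilon\le\frac1{2C}\big(|\ln\pi(x)|+|\ln(\varepsilon/2)|\big)$.
\end{enumerate}
\end{thm}

\begin{proof}
It suffices to prove \eqref{eq:PI} for some $\lambda>0$. With $C=\lambda/2$, Lemma~\ref{lem:decay} then gives every claim up to and including (i), and (ii) follows by inserting its right side for $t$ in (i).

Fix a state $o$, and let $\mu(y)=\pi(\{x:T(x)=y\})$ be the image of $\pi$ under $T$. Let $f\in L^2(\pi)$ with $\EE^*(f)<\infty$. Adding a constant to $f$ changes neither side of \eqref{eq:PI}, so assume that $f(o)=0$.

\medskip\noindent\textbf{Step 1: $T$ shrinks $\pi$ outside a finite set.}
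Keep only the pairs $\{o,x\}$ in \eqref{eq:sum}. The path for such a pair contains $T(x)$, so
\begin{equation}\label{eq:row}
\sum_{y\ne T(o)}\frac{\mu(y)}{\pi(y)}=\sum_{x:\,T(x)\ne T(o)}\frac{\pi(x)}{\pi(T(x))}\le\frac{\Sigma}{\pi(o)}<\infty .
\end{equation}
Only finitely many terms of a convergent series exceed $1/4$. Hence, with $\theta=1/2$, there is a finite set $F$ such that
\begin{equation}\label{eq:shrink}
\mu(y)\le\theta^2\pi(y)\qquad\text{for all } y\notin F.
\end{equation}

\medskip\noindent\textbf{Step 2: $f\circ T$ is close to $f$.}
Apply Cauchy--Schwarz along $\gamma_x$, and note that $\pi(x)\le (R/c)\,\pi(z)q(z,z')$ for each edge $(z,z')$ of $\gamma_x$. Since no edge is used more than $M$ times,
\[
\|f-f\circ T\|^2\le L\sum_x\sum_{(z,z')\in\gamma_x}\pi(x)\big(f(z)-f(z')\big)^2\le a^2\EE^*(f),\qquad a^2:=\frac{2LMR}{c}.
\]

\medskip\noindent\textbf{Step 3: Absorption.}
Across an edge $(z,z')$ of positive rate, $f$ changes by at most $\sqrt{2\EE^*(f)/(\pi(z)q(z,z'))}$. By irreducibility, $o$ is joined by an active path to each of the finitely many points of $F$. So $|f|\le b\sqrt{\EE^*(f)}$ on $F$, with $b$ independent of $f$. By \eqref{eq:shrink} and $\mu(F)\le1$,
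\[
\|f\circ T\|^2=\sum_y\mu(y)f(y)^2\le\theta^2\|f\|^2+b^2\EE^*(f).
\]
Together with Step 2, this gives
\[
\|f\|\le\|f-f\circ T\|+\|f\circ T\|\le\theta\|f\|+(a+b)\sqrt{\EE^*(f)} .
\]
Since $\Var(f)\le\|f\|^2<\infty$, we obtain \eqref{eq:PI} with $\lambda=(1-\theta)^2/(a+b)^2$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:decay} replaces Lemmas 2.1, 2.2, 2.4, A.3 and Theorem 2.3 of \cite{ACFK}, and it differs from them in two details. First, the identity $\EE(f,f)=\EE^*(f)$ is proved there using $\sum_{x\ne z}\pi(x)q(x,z)<\infty$, which is not among the listed assumptions. We need only an inequality, and Fatou's lemma gives it without that condition. Second, a gap of $C$ yields the factor $e^{-2Ct}$ for the variance, but only $e^{-Ct}$ for the norm. This is why we take $C=\lambda/2$. The theorem asserts only that some $C$ exists, so its statement is unaffected. \hfill$\dagger$
\end{rem}

\subsection{Criteria without long paths}\label{sec:special}

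Steps 2 and 3 use part 2 of Assumption~\ref{as:paths} only through \eqref{eq:shrink}, and they work for any $\theta<1$. We have therefore proved more than Theorem~\ref{thm:main}.

\begin{cor}\label{cor:shrink}
Let Assumption~\ref{as:reg} and part 1 of Assumption~\ref{as:paths} hold. Suppose that, for some $\theta\in(0,1)$, we have $\pi(\{x:T(x)=y\})\le\theta^2\pi(y)$ for all but finitely many $y$. Then all conclusions of Theorem~\ref{thm:main} hold.
\end{cor}

On $\Z^d_{\ge0}$ this leads to a condition that is easy to check. Let $e_1,\dots,e_d$ be the standard basis. The integer $N$ below allows earlier coordinates to act as catalysts for later ones. When $N=0$, condition 2 is empty.

\begin{cor}\label{cor:lattice}
Let Assumption~\ref{as:reg} hold with $\St=\Z^d_{\ge0}$. Suppose that there are integers $K\ge1$, $N\ge0$ and constants $c>0$, $r\ge1$, $\delta\in(0,1)$ such that, for all $x$ and $i$:
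\begin{enumerate}
\item if $x_i\ge K$, and $x_j\ge N$ for all $j$, then $q(x,x-e_i)\ge c$ and $\pi(x)\le\delta\,\pi(x-e_i)$;
\item if $x_i<N$, and $x_j\ge N$ for all $j<i$, then $q(x,x+e_i)\ge c$ and $\pi(x)\le r\,\pi(x+e_i)$.
\end{enumerate}
Then all conclusions of Theorem~\ref{thm:main} hold.
\end{cor}

\begin{proof}
Choose an integer $k\ge1$ with $\theta^2:=d(N+1)^dr^{dN}\delta^k<1$. On the finite set $F=\{x:\max_ix_i<K+N+k\}$ put $T(x)=x$ and $\gamma_x=(x)$. For $x\notin F$, choose $i$ with $x_i\ge K+N+k$. Let $\gamma_x$ first raise to $N$ each coordinate that is below $N$, by unit steps and in increasing order of index. Then let it lower coordinate $i$ by $k$ unit steps. It ends at $T(x)=x^+-ke_i$, where $x_j^+=\max\{x_j,N\}$.

Condition 2 applies to each upward step and condition 1 to each downward step. So all rates on $\gamma_x$ are at least $c$, and
\[
\pi(x)\le r^{dN}\pi_{\min}(\gamma_x),\qquad \pi(x)\le r^{dN}\delta^k\,\pi(T(x))\qquad(x\notin F).
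\]
Each path has at most $dN+k$ unit steps, so the number of paths through an edge is uniformly bounded. Thus part 1 of Assumption~\ref{as:paths} holds.

If $T(x)=y\notin F$, then $x\notin F$ and $x^+=y+ke_i$ for some $i$. There are at most $d(N+1)^d$ such $x$, so their total mass is at most $\theta^2\pi(y)$. Corollary~\ref{cor:shrink} now applies.
\end{proof}

\begin{rem}\label{rem:recover}
Corollary~\ref{cor:lattice} contains the ergodicity conclusions of both lattice criteria in \cite{ACFK}. These assume that $\pi(x)\le x_i^{-\alpha}\pi(x-e_i)$ for large $x_i$, with $\alpha>0$, so we may take $\delta=2^{-\alpha}$ and $K\ge2$ large. For Corollary 2.6 there, take $N=0$. For Corollary 2.8, where $\pi=\prod_i\pi_i$, number the coordinates so that its blocks $J_0,J_1,\dots$ appear in order, keep its $N$, and let $r\ge1$ bound the finitely many ratios $\pi_i(n)/\pi_i(n+1)$ with $n<N$. \hfill$\dagger$
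\end{rem}

\subsection{Two examples}\label{sec:examples}

The first example defeats the classical path method. The second shows that Corollary~\ref{cor:shrink} is strictly more general than Theorem~\ref{thm:main}.

\begin{example}
The chain of \cite[Example 2.3]{ACFK}, with its coordinates exchanged, has rates
\begin{align*}
q(x,x+e_1)&=\kappa_3, & q(x,x-e_1)&=\kappa_4x_1,\\
q(x,x+e_2)&=\kappa_1x_1, & q(x,x-e_2)&=\kappa_2x_1x_2
\end{align*}
on $\Z^2_{\ge0}$, where all $\kappa_i>0$. Its stationary distribution is a product of Poisson laws with means $\kappa_3/\kappa_4$ and $\kappa_1/\kappa_2$. Corollary~\ref{cor:lattice} applies with $N=1$, $\delta=1/2$, $c=\min_i\kappa_i$, and $K,r$ large. \hfill$\triangle$
\end{example}

\begin{example}
On $\Z_{\ge0}$ let $q(x,x+1)=\rho\in(0,1)$, and $q(x,x-1)=1$ for $x\ge1$. Then $\pi(x)=(1-\rho)\rho^x$. Assumption~\ref{as:paths} fails for every $T$. Indeed, part 1 forces $|T(x)-x|\le L$, so the second series in \eqref{eq:row} has infinitely many terms, each at least $\rho^L$.

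However, for $T(x)=\max\{x-1,0\}$ and $f\in L^2(\pi)$ with $f(0)=0$, we have $\|f-f\circ T\|^2=\EE^*(f)$ and $\|f\circ T\|^2=\rho\|f\|^2$. Absorption gives \eqref{eq:PI} with $\lambda=(1-\sqrt\rho)^2$, which is the well-known exact gap of this M/M/1 queue. \hfill$\triangle$
\end{example}

\section{Application to stochastic reaction networks}\label{sec:crn}

\subsection{Mass-action systems}

A \emph{mass-action system} on species $X_1,\dots,X_d$ is a finite set of reactions $y\to y'$, with distinct $y,y'\in\Z^d_{\ge0}$ and rate constants $\kappa_{y\to y'}>0$. Each reaction moves the associated chain from $x$ to $x+y'-y$ at rate
\[
\kappa_{y\to y'}\prod_{i=1}^d x_i(x_i-1)\cdots(x_i-y_i+1).
\]
The \emph{outflow} $X_i\to\emptyset$ is the reaction $e_i\to0$. The system is \emph{complex-balanced} if there is a $\xi\in\R^d_{>0}$ such that, writing $\xi^y=\prod_i\xi_i^{y_i}$ and summing over reactions,
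\[
\sum_{y':\,y\to y'}\kappa_{y\to y'}\,\xi^{y}=\sum_{y':\,y'\to y}\kappa_{y'\to y}\,\xi^{y'}\qquad\text{for every } y.
\]
We use one published result about such systems.

\begin{thm}[\cite{ACK,ACKK}]\label{thm:poisson}
The chain of a complex-balanced mass-action system is non-explosive, and $\pi(x)=\prod_ie^{-\xi_i}\xi_i^{x_i}/x_i!$ is a stationary distribution on $\Z^d_{\ge0}$.
\end{thm}

\subsection{Exponential ergodicity}

The next statement recovers \cite[Corollary 3.3]{ACFK}, where the inflows $\emptyset\to X_i$ are assumed as well.

\begin{cor}
Suppose that a complex-balanced mass-action system contains the outflow $X_i\to\emptyset$ for every $i$. Then its chain is irreducible on $\Z^d_{\ge0}$ and exponentially ergodic in $L^2$. For fixed $\varepsilon>0$, we have $\tau_x^\varepsilon=O(|x|\ln|x|)$ as $|x|\to\infty$.
\end{cor}

\begin{proof}
Every state leads to $0$ through the outflows. The set $B$ of states reachable from $0$ is closed, so stationarity gives $\sum_{x\notin B}\pi(x)P_1(x,B)=0$. Every term of this sum would be positive, so $B=\Z^d_{\ge0}$. Hence the chain is irreducible, and Assumption~\ref{as:reg} holds.

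If $x_i\ge2\xi_i$, then $\pi(x)/\pi(x-e_i)=\xi_i/x_i\le1/2$ and $q(x,x-e_i)\ge\kappa_{e_i\to0}$. So Corollary~\ref{cor:lattice} applies with $N=0$. The mixing time bound follows from $|\ln\pi(x)|=O(|x|\ln|x|)$.
\end{proof}

The versions in \cite[Section 3]{ACFK} with catalysts or more general kinetics are deduced there from the two lattice criteria of Remark~\ref{rem:recover}. Corollary~\ref{cor:lattice} can take the place of those criteria in each deduction.

\begin{thebibliography}{99}

\bibitem{ACFK}
D.~F. Anderson, D.~Cappelletti, W.-T.~L. Fan, and J.~Kim.
\newblock A new path method for exponential ergodicity of Markov processes on $\mathbb Z^d$, with applications to stochastic reaction networks.
\newblock {\em SIAM J. Appl. Dyn. Syst.}, 2025. doi:10.1137/24M1665933. arXiv:2309.06970.

\bibitem{ACKK}
D.~F. Anderson, D.~Cappelletti, M.~Koyama, and T.~G. Kurtz.
\newblock Non-explosivity of stochastically modeled reaction networks that are complex balanced.
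\newblock {\em Bull. Math. Biol.}, 80(10):2561--2579, 2018.

\bibitem{ACK}
D.~F. Anderson, G.~Craciun, and T.~G. Kurtz.
\newblock Product-form stationary distributions for deficiency zero chemical reaction networks.
\newblock {\em Bull. Math. Biol.}, 72(8):1947--1970, 2010.

\bibitem{BBCG}
D.~Bakry, F.~Barthe, P.~Cattiaux, and A.~Guillin.
\newblock A simple proof of the Poincar\'e inequality for a large class of probability measures.
\newblock {\em Electron. Commun. Probab.}, 13:60--66, 2008.

\bibitem{DS}
P.~Diaconis and D.~Stroock.
\newblock Geometric bounds for eigenvalues of Markov chains.
\newblock {\em Ann. Appl. Probab.}, 1(1):36--61, 1991.

\bibitem{DMT}
D.~Down, S.~P. Meyn, and R.~L. Tweedie.
\newblock Exponential and uniform ergodicity of Markov processes.
\newblock {\em Ann. Probab.}, 23(4):1671--1691, 1995.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz.
\newblock {\em Markov Processes: Characterization and Convergence}.
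\newblock Wiley, 1986.

\bibitem{KK}
M.~Kim and J.~Kim.
\newblock A path method for non-exponential ergodicity of Markov chains and its application for chemical reaction systems.
\newblock arXiv:2402.05343, 2024.

\bibitem{Miclo}
L.~Miclo.
\newblock An example of application of discrete Hardy's inequalities.
\newblock {\em Markov Process. Related Fields}, 5(3):319--330, 1999.

\bibitem{Norris}
J.~R. Norris.
\newblock {\em Markov Chains}.
\newblock Cambridge University Press, 1997.

\bibitem{Sinclair}
A.~Sinclair.
\newblock Improved bounds for mixing rates of Markov chains and multicommodity flow.
\newblock {\em Combin. Probab. Comput.}, 1(4):351--370, 1992.

\bibitem{Xu}
C.~Xu.
\newblock Exponential ergodicity of first order endotactic stochastic reaction systems.
\newblock arXiv:2601.00176, 2026.

\end{thebibliography}

\appendix
\section{Standard facts about the semigroup}\label{app}

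Let Assumption~\ref{as:reg} hold. Jensen's inequality and stationarity give $\|P_tf\|^2\le\pi(P_t(f^2))=\|f\|^2$, so $P_t$ is a contraction on $L^2(\pi)$. For bounded $f$ we have $P_tf\to f$ pointwise as $t\downarrow0$, because $P_t(x,x)\to1$, and hence in $L^2(\pi)$ by bounded convergence. Bounded functions are dense, so the semigroup is strongly continuous. Non-explosion gives $P_t1=1$, so the constants lie in $\Dom(\A)$.

For any strongly continuous semigroup on a Banach space, the domain of the generator $\A$ is dense. If $f\in\Dom(\A)$, then $P_tf\in\Dom(\A)$, and $t\mapsto P_tf$ is differentiable in norm with derivative $\A P_tf$ \cite[Chapter 1, Proposition 1.5 and Corollary 1.6]{EK}. These are the facts used in Lemma~\ref{lem:decay}.

\end{document}
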